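\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pj}{\mathbf P}
\newcommand{\W}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
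\newcommand{\ges}{\gtrsim}
\newcommand{\la}{\lessapprox}
\newcommand{\OP}{O_{\PP}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[Uniqueness and sharp rates for the Gibbs dynamics of ILW]
{Uniqueness and sharp convergence rates for the Gibbs dynamics of the intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Oh, and Zheng constructed solutions of the intermediate long wave equation (ILW) at Gibbs equilibrium, without uniqueness, and obtained their deep-water and shallow-water limits along subsequences. We prove that these solutions are unique for every depth $0\le\dl\le\infty$, so that they form a flow preserving the Gibbs measure. We then prove convergence of the whole family in both limits and find the exact exponents. For suitably coupled initial data and $0<s<\frac12$, the distance in $C([-T,T];H^{-s}(\T))$ to the Benjamin-Ono dynamics is $\dl^{-s+o(1)}$, and the distance to the KdV dynamics is $\dl^{(1+2s)/5+o(1)}$. The shallow-water result does not use integrability. It holds for every defocusing generalized ILW equation and every choice of equilibrium solutions. It rests on an unconditional uniqueness and stability estimate for generalized KdV on the support of its Gibbs measure.
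\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Intermediate long wave equation}

We consider real-valued, mean-zero solutions on $\T=\R/2\pi\Z$ of the generalized intermediate long wave equation
\begin{equation}\label{ILW}
\dt u-\mathcal G_\dl\dx^2u=\dx\W(u^k).
\end{equation}
Here $\dl>0$ is the depth of the fluid, $\mathcal G_\dl\dx$ is the Fourier multiplier with symbol
\[
K_\dl(n)=n\coth(\dl n)-\dl^{-1},
\]
and $\W(u^k)$ is the Wick power recalled below. Throughout, either $k=2$, which is ILW, or $k\ge3$ is odd, which is the defocusing case. With $K_\infty(n)=|n|$, the case $\dl=\infty$ is the (generalized) Benjamin-Ono equation (BO). For small depth one uses the scaled equation
\begin{equation}\label{sILW}
\dt v-\tfrac3\dl\mathcal G_\dl\dx^2v=\dx\W(v^k),
\end{equation}
with symbol $L_\dl=\frac3\dl K_\dl$. With $L_0(n)=n^2$, the case $\dl=0$ is the (generalized) KdV equation (gKdV).

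The limits $\dl\to\infty$ and $\dl\to0$ were studied for deterministic data in \cite{ABFS,Li,CLOP}, among other works. For $k=2$, Gassot and Laurens \cite{GL} proved that the solution map for smooth data extends continuously to $H^{s}(\T)$ for $s>-\frac12$, and that the deep-water limit holds there. The case $\dl=\infty$ of this well-posedness result is due to G\'erard, Kappeler, and Topalov \cite{GKT}. Less is known in shallow water. Chapouto, Li, Oh, and Zhao \cite{CLOZ} reached $L^2$ for $k=2$, using the integrable structure developed in \cite{HKV}, and left negative regularity open.

\subsection{Gibbs measures and Gibbs solutions}

Let $\{g_n\}_{n\ge1}$ be independent complex Gaussians on $(\Omega,\PP)$ with $\E|g_n|^2=1$, and let $g_{-n}=\overline{g_n}$. Write $D=K_\dl$ for \eqref{ILW} and $D=L_\dl$ for \eqref{sILW}, and set
\[
\kappa(n)=\frac1{2\pi D(n)},\qquad X_\dl=\sum_{n\ne0}\sqrt{\kappa(n)}\,g_ne^{inx},\qquad \sigma_{\dl,M}=\sum_{0<|n|\le M}\kappa(n).
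\]
Let $\mu_\dl$ be the law of $X_\dl$. For $\dl>0$ it gives no mass to $L^2(\T)$. The Wick power $\W(u^j)$ is the limit as $M\to\infty$ of the Hermite polynomials $H_j(\Pj_Mu;\sigma_{\dl,M})$, where $\Pj_M$ projects onto $|n|\le M$. For $\dl=0$ it is the polynomial $H_j(u;\frac\pi6)$. The Gibbs measure is
\[
d\rho_\dl=Z_\dl^{-1}\exp\Big(-\frac1{k+1}\int_\T\W(u^{k+1})\,dx\Big)d\mu_\dl.
\]
When $k=2$, a fixed continuous cutoff in $\int_\T\W(u^2)dx$ is inserted, as in \cite{LOZ}. We use the same symbols for both equations; the context will show which is meant.

\begin{definition}
A \emph{Gibbs solution} of \eqref{ILW} or \eqref{sILW} is a random element $u$ of $C(\R;H^{-1}(\T))$ such that $u(t)$ has law $\rho_\dl$ for every $t$, and the equation holds almost surely in the sense of distributions.
\end{definition}

The nonlinearity is locally integrable in time by Fubini's theorem. We do not assume that $u$ is a function of $u(0)$ or a limit of approximate solutions.

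We use the following results of Li, Oh, and Zheng \cite[Theorems 1.3, 1.5, 1.8, 1.10 and Sections 3--4]{LOZ}.
\begin{itemize}
\item[(F1)] The random variables $G_\dl=\frac{d\rho_\dl}{d\mu_\dl}(X_\dl)$ belong to $L^2(\Omega)$. They converge in $L^2(\Omega)$ to $G_\infty$ as $\dl\to\infty$ for \eqref{ILW}, and to $G_0$ as $\dl\to0$ for \eqref{sILW}. In the first case $\rho_\dl\to\rho_\infty$ in total variation.
\item[(F2)] Gibbs solutions exist for every $\dl$, including $\dl=\infty$ and $\dl=0$.
\end{itemize}
The main dynamical results of \cite{LOZ} state in addition that \emph{some} Gibbs solutions converge along \emph{some} sequences $\dl_m\to\infty$ and $\dl_m\to0$. Uniqueness, the flow property, and convergence of the whole family are left open in \cite[Remark 1.11]{LOZ}.

Invariant Gibbs flows are known at the endpoints: for BO by Deng \cite{Deng}, and for gKdV with a pure power nonlinearity by Bourgain \cite{Bo}, Richards \cite{Ri}, and Chapouto and Kishimoto \cite{CK}. Their uniqueness statements involve auxiliary spaces or approximation schemes, and do not cover all Gibbs solutions. For $0<\dl<\infty$, Chapouto, Li, and Oh \cite{CLO} constructed invariant flows, and proved their convergence, for the smoother measures attached to the conservation laws at the $H^{3/2}$-level and above.

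\subsection{Dynamical problem}

We now state our results. The first concerns uniqueness.

\begin{theorem}[uniqueness]\label{T1}
Suppose that $k=2$ and $\dl$ is arbitrary, in \eqref{ILW} or \eqref{sILW}, or that $k$ is odd and $\dl=0$. Then there is a Borel map $\Phi$ such that every Gibbs solution satisfies $u(t)=\Phi(t)u(0)$ for all $t$, almost surely. Each $\Phi(t)$ preserves $\rho_\dl$, and $\Phi(t_1+t_2)=\Phi(t_1)\circ\Phi(t_2)$ holds $\rho_\dl$-almost everywhere.

For $k=2$ and $\dl>0$, the map $\Phi$ agrees $\rho_\dl$-almost everywhere with the flow of \cite{GL,GKT}. In particular, the ILW flow preserves the Gibbs measure.
\end{theorem}

We write $Y_\dl=\OP(a_\dl)$ if $\lim_{C\to\infty}\limsup_\dl\PP(|Y_\dl|>Ca_\dl)=0$. We write $Y_\dl=\dl^{\alpha+o(1)}$ if $\log Y_\dl/\log\dl\to\alpha$ in probability. Set $\tau_af=f(\cdot+a)$ and $C_TH^s=C([-T,T];H^s(\T))$. In the next two theorems, the two solutions live on a common probability space, which may depend on $\dl$.

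\begin{theorem}[deep-water regime]\label{T2}
Let $k=2$, $0<s<\frac12$, and $T>0$. Let $u_\dl$ and $u$ be Gibbs solutions of \eqref{ILW} with depths $\dl$ and $\infty$. As $\dl\to\infty$, the following statements hold.
\begin{itemize}
\item[(i)] If $\|u_\dl(0)-u(0)\|_{H^{-1}}\to0$ in probability, then $\|u_\dl-u\|_{C_TH^{-s}}\to0$ in probability.
\item[(ii)] If $\|u_\dl(0)-u(0)\|_{L^2}=\OP(\dl^{-1})$, then $\|u_\dl-u\|_{C_TH^{-s}}=\dl^{-s+o(1)}$.
\item[(iii)] If $\PP(u_\dl(0)\ne u(0))\to0$, then $\|\tau_{t/\dl}u_\dl(t)-u(t)\|_{C_TH^{-s}}=\OP(e^{-2\dl})$.
\end{itemize}
\end{theorem}

Given Theorem \ref{T1}, part (i) is essentially the convergence theorem of \cite{GL}. The rates are the new content.

\begin{theorem}[shallow-water regime]\label{T3}
Let $k=2$ or let $k\ge3$ be odd. Let $0<s<\frac12$ and $T>0$. Let $v_\dl$ and $v$ be any Gibbs solutions of \eqref{sILW} with depths $\dl$ and $0$. As $\dl\to0$, the following statements hold.
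\begin{itemize}
\item[(i)] If $\|v_\dl(0)-v(0)\|_{H^{-1}}\to0$ in probability, then $\|v_\dl-v\|_{C_TH^{-s}}\to0$ in probability.
\item[(ii)] If $\|v_\dl(0)-v(0)\|_{H^{-1/2}}=\OP(\dl^{2/5})$, then
\[
\|v_\dl-v\|_{C_TH^{-s}}=\dl^{\frac{1+2s}5+o(1)}.
\]
\end{itemize}
\end{theorem}

The hypotheses on the initial data in both theorems can always be arranged by a coupling; see Lemma \ref{coupling}. Hence the laws of \emph{every} family of Gibbs solutions converge to a single limit, with no extraction of subsequences. The exponent in Theorem \ref{T3} comes from the frequency $\dl^{-2/5}$, at which the two linear flows dephase in unit time.

The case $\dl=0$ of Theorem \ref{T1} follows from a deterministic result.

\begin{theorem}[unconditional uniqueness for gKdV]\label{T4}
Let $F$ be a real polynomial. There is $\eps>0$ such that $\dt v+\dx^3v=\dx F(v)$ has at most one mean-zero solution $v\in C([0,T];H^{-1}(\T))$ with given initial datum and
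\[
\sup_{0\le t\le T}\ \sup_{n\ne0}\,|n|^{1-\eps}|\ft v(t,n)|<\infty.
\]
\end{theorem}

For general $F$, Molinet and Tanaka \cite{MT} proved unconditional uniqueness in $H^s(\T)$ for $s>\frac12$, which misses the support of the Gibbs measure. By Theorem \ref{T4} and the proof of Lemma \ref{apriori}, the weak solutions of Oh, Richards, and Thomann \cite{ORT} coincide with the flow of \cite{CK}. This was asked in \cite[Remark 1.6\,(ii)]{CK}.

\begin{remark}
For odd $k$ and $\dl>0$ we do not prove uniqueness, and we do not remove the subsequence from the deep-water limit. Heuristically, for $k=3$ the dynamics near a large frequency resembles the cubic Schr\"odinger equation with white noise data, which is critical for the probabilistic scaling of \cite{DNY}. For that equation, convergence of the Galerkin approximations was recently announced in \cite{Deya}, by integrable methods and without uniqueness. Theorem \ref{T3} needs no uniqueness at positive depth.
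\end{remark}

Let us describe the proofs. In deep water we treat ILW as a perturbation of BO in Birkhoff coordinates, following \cite{GL}. A Gibbs solution is too rough for the chain rule, and the error produced by mollifying it is too large. We correct the mollification by a normal form whose remainder is small in probability. The Lipschitz constant of the BO frequencies then grows only logarithmically, and an argument in the manner of Yudovich \cite{Yu} applies.

In shallow water we use the usual translation gauge for gKdV (see \cite{CKSTT}) and a modified energy for differences, in the tradition of \cite{BIT,MPV}. The main new estimate is Lemma \ref{multi}. One energy identity gives both the upper and the lower bound in Theorem \ref{T3}.

\medskip\noindent{\bf Organization of the paper.}
Section \ref{S2} collects preliminaries. Section \ref{S3} treats the deep-water regime and uniqueness for ILW. Section \ref{S4} contains the deterministic estimates for gKdV and completes the proof of Theorem \ref{T1}. Section \ref{S5} treats the shallow-water regime.

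\section{Preliminaries}\label{S2}

\noindent{\bf Notations.}
We write $f=\sum\ft f(n)e^{inx}$, $\Pj_0f=\ft f(0)$, and $\|f\|_{H^s}^2=\sum_{n\ne0}|n|^{2s}|\ft f(n)|^2$. The measure on $\T$ is normalized in $L^p$-norms. Summation frequencies are nonzero unless stated otherwise. The map $(t,x)\mapsto(-t,-x)$ preserves Gibbs solutions, so we only consider $t\ge0$. We often use the standard bound
\begin{equation}\label{conv}
\sum_{n_1+\dots+n_j=n}\ \prod_{i=1}^j|n_i|^{-1+\eps}\les\jb n^{-1+j\eps},\qquad 0<j\eps<1,\quad n\in\Z.
\end{equation}

\subsection{On the variance parameters}

The function $K_\dl$ is even and $1$-Lipschitz on $\R$, with $K_\dl(x)\le|x|$ and $K_\dl(x)\sim\min(\dl x^2,|x|)$. Moreover,
\begin{equation}\label{Kexp}
K_\dl(n)=|n|-\frac1\dl+\frac{2|n|}{e^{2\dl|n|}-1}.
\end{equation}
From $L_\dl(n)=6n^2\sum_{j\ge1}(j^2\pi^2+\dl^2n^2)^{-1}$ we get
\begin{equation}\label{Lexp}
\frac1{L_\dl(n)}\sim\frac1{n^2}+\frac\dl{|n|},\qquad\text{and}\qquad n^2-L_\dl(n)\sim\dl^2n^4\quad\text{if }\dl|n|\le1.
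\end{equation}
In particular $|n|\les D(n)\les n^2$. Unless stated otherwise, constants are uniform for $\dl$ near the limit under consideration.

\subsection{Tools from stochastic analysis}

Under $\mu_\dl$, the $n$th Fourier coefficient of $\W(u^j)$ is the sum of the Wick products ${:}\,\ft u(n_1)\cdots\ft u(n_j)\,{:}$ over $n_1+\dots+n_j=n$. By orthogonality and hypercontractivity \cite{Ja}, for finite $p$,
\begin{equation}\label{chaos}
\Big\|\sum c(n_1,\dots,n_j)\,{:}\,\ft u(n_1)\cdots\ft u(n_j)\,{:}\Big\|_{L^p(\mu_\dl)}^2\les_{p,j}\sum|c(n_1,\dots,n_j)|^2\prod_{i=1}^j\kappa(n_i).
\end{equation}
If $u$ is a Gibbs solution, then (F1) and the Cauchy-Schwarz inequality give
\begin{equation}\label{transfer}
\|\Psi(u(t))\|_{L^p(\Omega)}\les\|\Psi\|_{L^{2p}(\mu_\dl)}
\end{equation}
for every functional $\Psi$ and every $t$. Thus Gaussian estimates apply at each fixed time, and also to time integrals. For instance, \eqref{conv} and \eqref{chaos} give
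\begin{equation}\label{Wn}
\big\|\ft{\W(u^k)}(t,n)\big\|_{L^p(\Omega)}\les_p|n|^{-1/3}.
\end{equation}
For fixed $0<c_1<c_2$, a variance computation gives, uniformly in $t$,
\begin{equation}\label{LLN}
\sum_{c_1J\le|n|\le c_2J}|\ft u(t,n)|^2\Big/\sum_{c_1J\le|n|\le c_2J}\kappa(n)\longrightarrow1\quad\text{in }L^1(\Omega)\text{ as }J\to\infty.
\end{equation}

\begin{lemma}\label{apriori}
Let $u$ be a Gibbs solution and let $\eps,T>0$. There is a random variable $A\ge1$ with $\E A\les_{\eps,T}1$ such that
\[
|\ft u(t,n)|\le A|n|^\eps D(n)^{-1/2}\qquad\text{for }0\le t\le T,\ n\ne0.
\]
In particular, $u\in C(\R;H^{-s})$ almost surely for every $s>0$.
\end{lemma}

\begin{proof}
The linear part of the equation does not change $|\ft u(n)|$. Hence
\[
\big|\dt|\ft u(n)|^q\big|\le q|\ft u(n)|^{q-1}|n|\,|\ft{\W(u^k)}(n)|.
\]
By \eqref{transfer} and \eqref{Wn}, we get $\E\sup_{t\le T}D(n)^{q/2}|\ft u(t,n)|^q\les1+|n|D(n)^{1/2}\les n^2$. Multiply by $|n|^{-\eps q}$ with $q>3/\eps$ and sum in $n$.
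\end{proof}

\begin{lemma}\label{coupling}
Any Gibbs solutions as in Theorem \ref{T2} can be realized on a common space so that $\PP(u_\dl(0)\ne u(0))\to0$. Any Gibbs solutions as in Theorem \ref{T3} can be realized so that $\|v_\dl(0)-v(0)\|_{H^{-1/2}}=\OP(\dl)$.
\end{lemma}

\begin{proof}
It suffices to couple the initial data, since the paths can then be attached using their conditional laws. The first claim follows from convergence in total variation. For the second, (F1) provides $\omega_\dl$ and $\omega_0$, with laws $G_\dl\,d\PP$ and $G_0\,d\PP$, that are equal with probability tending to $1$. Take $v_\dl(0)=X_\dl(\omega_\dl)$ and $v(0)=X_0(\omega_0)$. By \eqref{Lexp},
\[
\E\|X_\dl-X_0\|_{H^{-1/2}}^2\les\sum_{|n|\le1/\dl}\dl^4|n|+\sum_{|n|>1/\dl}\dl n^{-2}\les\dl^2.\qedhere
\]
\end{proof}

The next lemma is the Yamada-Watanabe argument \cite{YW}.

\begin{lemma}\label{flow}
Suppose that any two Gibbs solutions with the same initial datum agree almost surely. Then there is a map $\Phi$ as in the first paragraph of Theorem \ref{T1}.
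\end{lemma}

\begin{proof}
Take a Gibbs solution $u$, given by (F2). Two copies of $u$ that are conditionally independent given the initial datum must agree. So the conditional law is a point mass, and $u=\Phi(\cdot)u(0)$ for a Borel map $\Phi$. If $u'$ is another Gibbs solution, then $\Phi(\cdot)u'(0)$ has the law of $u$. It is therefore a Gibbs solution, and it equals $u'$. Applying this to $u'=u(t_2+\cdot)$ gives the flow property. Invariance holds because $u(t)$ has law $\rho_\dl$.
\end{proof}

\section{Gibbs dynamics in the deep-water regime}\label{S3}

In this section $k=2$. Let $\Lambda$ and $Q_\dl$ be the multipliers with symbols $in|n|$ and $2in|n|/(e^{2\dl|n|}-1)$, with $Q_\infty=0$. By \eqref{Kexp}, replacing $u(t)$ by $\tau_{t/\dl}u(t)$ turns \eqref{ILW} into
\begin{equation}\label{pBO}
\dt u=\Lambda u+Q_\dl u+\dx\W(u^2).
\end{equation}
This does not change the law of $u(t)$.

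If $v$ solves \eqref{sILW} with $\dl>0$, then $\frac\dl3v(\frac\dl3t)$ solves \eqref{ILW}, and $\kappa$ is a constant multiple of $1/K_\dl$. The arguments of Subsections \ref{S31} and \ref{S32} are unaffected by this constant, so they cover both equations. In those two subsections, $\dl$ is fixed and constants may depend on it.

We recall the Birkhoff coordinates for BO \cite{GK,GKT,GKT2}; see also \cite[Section 2]{GL}. Our sign convention differs from theirs by $u\mapsto-u$. Let $\|z\|_{\hh^\alpha}^2=\sum_{n\ge1}n^{2\alpha}|z_n|^2$. There is a map $\BB$ with the following properties.
\begin{itemize}
\item[(B1)] For every $s>-\frac12$, $\BB$ is a real-analytic diffeomorphism from mean-zero $H^s(\T)$ onto $\hh^{s+1/2}$. In particular, $\BB$, $d\BB$, and $\BB^{-1}$ are bounded and Lipschitz on a neighborhood of any compact set.
\item[(B2)] $\|U\|_{L^2}^2=2\|\BB(U)\|_{\hh^{1/2}}^2$.
\item[(B3)] For smooth $U$ and $z=\BB(U)$, we have $d\BB(U)[\Lambda U+\dx(U^2)]=(i\omega_n(z)z_n)_{n\ge1}$, where
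\[
\omega_n(z)=n^2-2\sum_{j\ge1}\min(n,j)|z_j|^2.
\]
\end{itemize}

\subsection{Smooth approximate solutions}\label{S31}

\begin{proposition}\label{approx}
There are $C_0>0$ and continuous maps $u\mapsto U_N$ from $H^{-1}$ into the mean-zero trigonometric polynomials of degree at most $4N$ with the following properties. For every Gibbs solution $u$ of \eqref{pBO} and every $T>0$:
\begin{itemize}
\item[(a)] $U_N\to u$ in $C([0,T];H^{-1/4})$ almost surely;
\item[(b)] $\|U_N(t)\|_{L^2}^2\le C_0\log N+Y_N(t)$, where $Y_N\ge0$ and $\E Y_N(t)\les1$;
\item[(c)] $\dt U_N=\Lambda U_N+Q_\dl U_N+\dx(U_N^2)+r_N$, where $\E\|r_N(t)\|_{H^{-1/4}}\les N^{-1/5}$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a smooth even $\psi$ with $\ind_{[-1,1]}\le\psi\le\ind_{[-2,2]}$. Let $S$ be the multiplier with symbol $\psi_N=\psi(\cdot/N)$, and let $M=N^4$. For $n=n_1+n_2\ne0$, put
\[
b(n_1,n_2)=\ind_{|n_1|,|n_2|\le M}\,\frac{n\big(\psi_N(n)-\psi_N(n_1)\psi_N(n_2)\big)}{n|n|-n_1|n_1|-n_2|n_2|}.
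\]
Let $B(f,g)$ be the symmetric bilinear multiplier with symbol $b$ and mean-zero output. Define
\[
U_N=Su+B(u,u).
\]

Let $n_*$ and $n_\flat$ be the larger and the smaller of $|n_1|,|n_2|$. The modulus of the denominator of $b$ is twice the product of the two smallest of $|n|,|n_1|,|n_2|$, so it is at least $|n|n_\flat$. The difference in the numerator is $O(\min(1,n_\flat/N))$. It vanishes unless $|n|\le4N$ and $n_*\ge N/2$. Since $n_\flat\ge n_*/2$ when $n_*>8N$ and $|n|\le 4N$, we obtain
\begin{equation}\label{bbound}
|b(n_1,n_2)|\les n_*^{-1}\,\ind_{|n|\le4N}\,\ind_{n_*\ge N/2}.
\end{equation}
We also note that
\begin{equation}\label{sum}
\sum_{n_1+n_2=n,\ n_*\ge N/2}\frac1{|n_1n_2|}\les\frac{\log N}N\qquad\text{for }|n|\le4N.
\end{equation}

By Lemma \ref{apriori} and \eqref{bbound}, each Fourier coefficient of $B(u,u)$ is $O(A^2N^{-1+2\eps})$, uniformly on $[0,T]$. This gives (a). By \eqref{chaos}, \eqref{bbound}, and \eqref{sum},
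\begin{equation}\label{Bsize}
\|B(u,u)\|_{L^p(\mu_\dl;L^4_x)}+\|B(Q_\dl u,u)\|_{L^p(\mu_\dl;L^4_x)}\les N^{-1}\log N.
\end{equation}
Under $\mu_\dl$, the variable $\|Su\|_{L^2}^2$ has mean $O(\log N)$ and variance $O(1)$. With \eqref{transfer}, this gives (b).

The symbol $b$ was chosen so that
\[
2B(\Lambda u,u)-\Lambda B(u,u)=\dx\big((Su)^2\big)-S\dx\big((\Pj_Mu)^2\big).
\]
Hence the equation in (c) holds with
\begin{align*}
r_N={}&S\dx\big(\W(u^2)-(\Pj_Mu)^2\big)+\big(2B(Q_\dl u,u)-Q_\dl B(u,u)\big)\\
&-\dx\big(2Su\cdot B(u,u)+B(u,u)^2\big)+2B(\dx\W(u^2),u).
\end{align*}
By \eqref{transfer}, it suffices to bound these four terms in $L^2(\mu_\dl;H^{-1/4})$.

The first is $O(N^{3/2}M^{-1/2})$ by \eqref{chaos}. The second is $O(N^{-1}\log N)$ by \eqref{Bsize}. The third has frequencies at most $8N$, and $\|Su\|_{L^p(\mu_\dl;L^4_x)}\les\log N$. So it is $O(N^{3/4}N^{-1}\log^2N)$.

For the last term, the $n$th Fourier coefficient of $B(\dx\W(u^2),u)$ has components in the third and first Wiener chaoses. Since $|n_1b|\les1$, the variance of the third chaos component is at most a constant times
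\[
\sum_{n_1+n_2=n,\ n_*\ge N/2}\frac{\log(2+|n_1|)}{|n_1n_2|}\les\frac{\log^2N}N.
\]
The first chaos component is $2i\Gamma(n)\ft u(n)$, where, by the symmetry of $b$,
\[
\Gamma(n)=\sum_{n_1+n_2=n}n_1b(n_1,n_2)\kappa(n_2)=\frac12\sum_{n_1+n_2=n}b(n_1,n_2)\kappa(n_1)\kappa(n_2)\Big(\frac{n_1}{\kappa(n_1)}+\frac{n_2}{\kappa(n_2)}\Big).
\]
The last factor is a constant multiple of $n_1K_\dl(n_1)+n_2K_\dl(n_2)$. This is $O(|n|n_*)$, because $K_\dl$ is even and $1$-Lipschitz. By \eqref{bbound} and \eqref{sum}, we get $|\Gamma(n)|\les|n|N^{-1}\log N$.

Thus each Fourier coefficient of the last term has second moment $O(N^{-1}\log^2N)$. Summing over $|n|\le4N$ with the weight $|n|^{-1/2}$ bounds this term by $O(N^{-1/4}\log N)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} for ILW and BO}\label{S32}

Let $u,u'$ be Gibbs solutions of \eqref{pBO} with $u(0)=u'(0)$. Let $U_N,U_N'$ be given by Proposition \ref{approx}, and put $z=\BB(U_N)$ and $z'=\BB(U_N')$. Then $z(0)=z'(0)$. By (B3),
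\begin{equation}\label{zeq}
\dt z_n=i\omega_n(z)z_n+\big(d\BB(U_N)[Q_\dl U_N+r_N]\big)_n,
\end{equation}
and similarly for $z'$. Since $\min(n,j)\le n^{1/4}j^{3/4}$,
\[
|\omega_n(z)-\omega_n(z')|\le2n^{1/4}\|z-z'\|_{\hh^{1/4}}\big(\|z\|_{\hh^{1/2}}+\|z'\|_{\hh^{1/2}}\big).
\]
With (B2), this gives
\[
\big\|\big((\omega_n(z)-\omega_n(z'))z_n'\big)_n\big\|_{\hh^{1/4}}\le2\big(\|U_N\|_{L^2}^2+\|U_N'\|_{L^2}^2\big)\|z-z'\|_{\hh^{1/4}}.
\]

The orbits of $u$ and $u'$ on $[0,1]$ are compact in $H^{-1/4}$. By (a) and (B1), there is a finite random constant $C_*$, independent of all large $N$, such that for $t\le1$,
\[
\|(z-z')(t)\|_{\hh^{1/4}}\le\int_0^t\Big[\big(C_*+2\|U_N\|_{L^2}^2+2\|U_N'\|_{L^2}^2\big)\|z-z'\|_{\hh^{1/4}}+C_*\big(\|r_N\|_{H^{-1/4}}+\|r_N'\|_{H^{-1/4}}\big)\Big]dt'.
\]
Here we used that $\omega_n(z)$ is real. By Gronwall's inequality, (b), and (c),
\[
\sup_{0\le t\le t_0}\|(z-z')(t)\|_{\hh^{1/4}}=\OP\big(N^{4C_0t_0-1/5}\big)\qquad\text{as }N\to\infty.
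\]
Take the deterministic time $t_0=\min(1,\frac1{40C_0})$. Then $u=u'$ on $[0,t_0]$ almost surely. Time translates of Gibbs solutions are Gibbs solutions, so we can iterate. Lemma \ref{flow} then gives $\Phi$.

To identify $\Phi$, let $U_N'$ instead be the smooth solution of \eqref{pBO} with initial datum $U_N(0)$. Then $r_N'=0$, and (b) holds by conservation of the $L^2$-norm. By \cite{GL,GKT}, $U_N'$ converges in $C([0,1];H^{-1/4})$ to the solution constructed there with initial datum $u(0)$. The same argument shows that this solution equals $u$ on $[0,t_0]$, and we iterate as before.\qed

\subsection{Proof of Theorem \ref{T2}}

Let $z^\dl(t)=\BB(\tau_{t/\dl}u_\dl(t))$ and $z(t)=\BB(u(t))$. Letting $N\to\infty$ in the integrated form of \eqref{zeq}, we find
\[
\dt z_n^\dl=i\omega_n(z^\dl)z_n^\dl+h_n,\qquad h=d\BB(\tau_{t/\dl}u_\dl)[Q_\dl\tau_{t/\dl}u_\dl],
\]
and $z_n(t)=e^{it\omega_n(z(0))}z_n(0)$.

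Put $\sigma=s/3$. By Lemma \ref{apriori}, with probability as close to $1$ as we like, the orbits of $\tau_{t/\dl}u_\dl$ and $u$ on $[0,T]$ lie in a ball of $H^{-\sigma/2}$ that does not depend on large $\dl$. This ball is compact in $H^{-\sigma}$ and in $H^{-s}$. We work on this event. Set
\[
d_n=|z^\dl_n(0)-z_n(0)|+\int_0^T|h_n|\,dt.
\]
Since $\|Q_\dl\|_{H^{-\sigma}\to H^{-\sigma}}\les e^{-2\dl}$ for $\dl\ge1$, (B1) gives
\[
\|d\|_{\hh^{1/2-\sigma}}\les\|u_\dl(0)-u(0)\|_{H^{-\sigma}}+e^{-2\dl}.
\]
Duhamel's formula gives $\big|z_n^\dl(t)-e^{i\int_0^t\omega_n(z^\dl)}z_n(0)\big|\le d_n$. In particular $\big||z_n^\dl(t)|-|z_n(0)|\big|\le d_n$. Using $\min(n,j)\le n^{2\sigma}j^{1-2\sigma}$, we get
\[
|\omega_n(z^\dl(t))-\omega_n(z(0))|\les n^{2\sigma}\|d\|_{\hh^{1/2-\sigma}}.
\]
Therefore $|z_n^\dl(t)-z_n(t)|\les d_n+n^{2\sigma}|z_n(0)|\,\|d\|_{\hh^{1/2-\sigma}}$. We take the $\hh^{1/2-s}$-norm and apply $\BB^{-1}$ to obtain
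\begin{equation}\label{deep}
\|\tau_{t/\dl}u_\dl(t)-u(t)\|_{C_TH^{-s}}\le\OP(1)\big(\|u_\dl(0)-u(0)\|_{H^{-\sigma}}+e^{-2\dl}\big).
\end{equation}
This proves (iii).

The quantities $\|u_\dl-u\|_{C_TH^{-s}}$ and $\|\tau_{t/\dl}u(t)-u(t)\|_{C_TH^{-s}}$ differ by at most the left side of \eqref{deep}. By Lemma \ref{apriori}, the second of these is $\OP(\dl^{-s+\eps})$ for every $\eps>0$. On the other hand,
\[
\|\tau_{T/\dl}u(T)-u(T)\|_{H^{-s}}^2\ges\dl^{-2s}\sum_{\dl/T\le|n|\le2\dl/T}|\ft u(T,n)|^2,
\]
and the sum tends in probability to a positive constant by \eqref{LLN}. This proves (ii). Part (i) also follows, since Lemma \ref{apriori} upgrades convergence of the data in $H^{-1}$ to convergence in $H^{-\sigma}$.\qed

\section{Stability for the generalized KdV equation}\label{S4}

This section is deterministic. We fix a small $\eta>0$ and put $s_*=\frac12-\eta$.

\subsection{A multilinear estimate}

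Let $\ell\ge2$. For nonzero integers with $n_0+\dots+n_\ell=0$, set
\[
n_*=\max_j|n_j|,\qquad\Xi=\sum_{j=0}^\ell n_j^3,\qquad\Theta=\min\Big(1,\frac{n_*^{7/4}}{|\Xi|}\Big),\qquad\nu_i=\#\{j:n_i+n_j=0\}.
\]
Let $\varphi$ be an odd function, $C^1$ away from $0$, with
\begin{equation}\label{symbol}
|\varphi(x)|+|x\varphi'(x)|\les|x|^{2\eta}\qquad\text{for }|x|\ge1.
\end{equation}
Define
\[
m=\varphi(n_0)(1-\nu_0)+\varphi(n_1)(1-\nu_1).
\]

\begin{lemma}\label{multi}
There is $\eta_0=\eta_0(\ell)>0$ such that, for each $0<\eta\le\eta_0$, there is $\theta>0$ for which
\[
\sum_{n_0+\dots+n_\ell=0}n_*^\theta\,|m|\,\Theta\,|n_0n_1|^{s_*}\alpha(n_0)\beta(n_1)\prod_{j=2}^\ell|n_j|^{-1}\les\|\alpha\|_{\ell^2}\|\beta\|_{\ell^2}
\]
for all $\alpha,\beta\ge0$. The constant depends on $\varphi$ only through \eqref{symbol}.
\end{lemma}

\begin{proof}
Normalize $\|\alpha\|_{\ell^2}=\|\beta\|_{\ell^2}=1$. Restrict to a dyadic block $N_j\le|n_j|<2N_j$, and let $N=\max N_j$. For each $N$ there are $O(\log^{\ell+1}(2N))$ blocks. It therefore suffices to bound the sum over one block, without the factor $n_*^\theta$, by a fixed negative power of $N$, for large $N$. The two largest $N_j$ are comparable.

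Fix $1\gg c_1\gg\dots\gg c_{\ell+2}\gg\eta_0$, each sufficiently small in terms of $\ell$ and the preceding one. By the pigeonhole principle, one of the $\ell+1$ intervals $[N^{1-c_i},N^{1-c_{i+1}})$ contains no $N_j$. Write $c=c_i$ and $c'=c_{i+1}$. Each index $j$ is then either \emph{small}, meaning $N_j<N^{1-c}$, or \emph{large}, meaning $N_j\ge N^{1-c'}$. We write $X\la Y$ if $X\les N^{Cc'}Y$ with $C=C(\ell)$. This absorbs logarithms and the factor $N^{2\eta}$. In particular,
\[
|m|\,|n_0n_1|^{s_*}\la(N_0N_1)^{1/2}\le N.
\]
We use two observations.

\smallskip\noindent
(I) When $n_2,\dots,n_\ell$ are fixed, so is $n_0+n_1$, and $\sum\alpha(n_0)\beta(n_1)\le1$. Also $\sum_{|n_j|\sim N_j}|n_j|^{-1}\les1$. It follows that the region $|\Xi|\ge N^{14/5}$ contributes $\la N\cdot N^{7/4-14/5}=N^{-1/20}$.

\smallskip\noindent
(II) Fix all the frequencies except two, $p$ and $q$, whose sum $h\ne0$ is then fixed. Restrict to $|p-q|\gtrapprox N$. Since $p^3+q^3=\frac14h^3+\frac34h(p-q)^2$, the values of $\Xi$ are separated by $\gtrapprox|h|N$ on each side of $p=q$. Hence
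\begin{equation}\label{count}
\sum_p\Theta\la1+N^{3/4}/|h|.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 1:} five or more large indices.

We may assume that $2,3,4$ are large. With $\chi(x)=(\sin x/x)^2$, we have $\Theta\les\sum_RN^{7/4}R^{-1}\chi(\Xi/R)$, where $R$ runs over dyadic numbers with $N^{7/4}\les R\les N^3$. The Fourier transform of $\chi$ is bounded and compactly supported. We insert the Fourier representation of $\chi$, write the constraint $\sum n_j=0$ as an integral in $x$, and apply Plancherel's theorem to $\alpha$ and $\beta$. The block then contributes
\[
\la N\cdot N^{7/4}\int_{|t|\les N^{-7/4}}\prod_{j=2}^4\sup_x\Big|\frac1{N_j}\sum_{|n|\sim N_j}e^{i(tn^3+nx)}\Big|\,dt.
\]
By van der Corput's second derivative test \cite[Theorem 2.2]{GrK}, each factor is
\[
\la\min\big(1,(|t|N)^{1/2}+(|t|N^3)^{-1/2}\big).
\]
The contribution is therefore $\la N^{11/4}(N^{3/2-35/8}+N^{-3})\les N^{-1/8}$.

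\smallskip\noindent
$\bullet$ {\bf Step 2:} reduction to pairs.

Suppose that exactly three indices are large, with frequencies $p_1,p_2,p_3$. Then $\Xi=3p_1p_2p_3+O(N^{3-c})$. So $|\Xi|\ge N^{14/5}$, and (I) applies. If exactly four indices are large, then
\[
\Xi=3(p_1+p_2)(p_1+p_3)(p_1+p_4)+O(N^{3-c}).
\]
By (I), we may then assume that one of these three factors is $O(H)$, where $H=N^{1-c/3}$.

It remains to treat the situation in which the large indices form one or two \emph{pairs}, and the two frequencies in each pair have sum $O(H)$. Up to relabelling the indices $j\ge2$ and exchanging $0$ and $1$, there are four cases.

\smallskip\noindent
$\bullet$ {\bf Step 3:} the four cases.

\smallskip\noindent
\emph{Case (a): $(2,3)$ is a pair.}
Put $h=n_2+n_3$, and fix $h$ and $n_4,\dots,n_\ell$. This fixes $n_0+n_1$. We sum in $n_2$ first. By \eqref{count}, the terms with $h\ne0$ contribute
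\[
\la N\cdot N^{-2}\sum_{0<|h|\les H}\big(1+N^{3/4}/|h|\big)\la H/N+N^{-1/4}.
\]

The terms with $h=0$ contribute $\la(N_0N_1)^{1/2}/N$. This suffices if $0$ or $1$ is small. Otherwise $(0,1)$ is the second pair. The terms with $|n_2|\in\{|n_0|,|n_1|\}$ leave $O(1)$ choices for $n_2$, and contribute $\la N^{-1}$. For the remaining terms, $\nu_0=\nu_1=\ind_{n_0+n_1=0}$. So $|m|\le|\varphi(n_0)+\varphi(n_1)|\la H/N$ by \eqref{symbol}, and they contribute $\la H/N$.

\smallskip\noindent
\emph{Case (b): $(0,1)$ is the only pair.}
Put $h=n_0+n_1$ and assume $N_2=\max_{j\ge2}N_j$. As in Case (a), $|m|\la|h|/N$, so that $|m||n_0n_1|^{s_*}\la|h|$. We have $|n_0^3+n_1^3|\sim|h|N^2$. Hence either $|\Xi|\ges|h|N^2$ or $|h|\les N_2^3/N^2$.

The first region contributes $\la N^{-1/4}$, by the argument in (I). In the second region we use Schur's test in $(n_0,n_1)$. For fixed $n_0,n_3,\dots,n_\ell$, we apply \eqref{count} to $(n_1,n_2)$, whose sum and difference have size $N$. This gives $\sum_{n_1}\Theta\la1$. The same holds with $0$ and $1$ exchanged. The contribution is $\la(N_2^3/N^2)N_2^{-1}\le N^{-2c}$.

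\smallskip\noindent
\emph{Case (c): the pairs are $(0,2)$ and $(1,3)$.}
Fix the small frequencies and $h=n_0+n_2$. This fixes $h'=n_1+n_3$. The kernel in $(n_0,n_1)$ is $\la N^{-1}\Theta$. Put $\lambda(h)=1+N^{3/4}/|h|$ for $h\ne0$, and $\lambda(0)=N$. By Schur's test and \eqref{count}, the kernel has norm $\la N^{-1}(\lambda(h)\lambda(h'))^{1/2}$.

The terms with $hh'\ne0$ sum to $\la H/N+N^{-1/4}$. At most two terms have exactly one of $h,h'$ equal to zero, and they contribute $\la N^{-1/8}$. If $h=h'=0$ and $|n_0|\ne|n_1|$, then $\nu_0=\nu_1=1$ and $m=0$. If $h=h'=0$ and $|n_0|=|n_1|$, the contribution is $\la N^{-1}$.

\smallskip\noindent
\emph{Case (d): $(0,2)$ is the only pair.}
Here $N_0\sim N_2\sim N$. Put
\[
h=n_0+n_2=-(n_1+n_3+\dots+n_\ell),
\]
and assume $N_3=\max_{j\ge3}N_j$, with $N_3=0$ if $\ell=2$.

For $h\ne0$ we use Schur's test. For fixed $n_0$, we apply \eqref{count} to $(n_1,n_2)$, which bounds the row sums by $\la(N_1/N)^{1/2}$. For fixed $n_1$, we apply \eqref{count} to $(n_0,n_2)$. We have
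\[
\sum_{n_3,\dots,n_\ell}\frac{\ind_{h\ne0}}{|h|}\prod_{j\ge3}|n_j|^{-1}\la\frac1{N_1}.
\]
Indeed, $|h|\sim N_1$ if $N_3\ll N_1$, and otherwise we sum in $n_3$ first. So the column sums are $\la(N_1/N)^{1/2}(1+N^{3/4}/N_1)$. The contribution is $\la(N_1/N+N^{-1/4})^{1/2}$, which suffices because $1$ is small.

For $h=0$ we have $\nu_0=1$, so $|m|\les N_1^{1-2s_*}$. Moreover $N_3\ges N_1$. The frequencies $n_2$ and $n_3$ are determined by the others, so the kernel in $(n_0,n_1)$ is
\[
\les N_1^{1-2s_*}(NN_1)^{s_*}N^{-1}N_1^{-1}.
\]
Its norm is at most $(NN_1)^{1/2}$ times this quantity, which is $(N_1/N)^\eta\le N^{-c\eta}$. No factor $N^{Cc'}$ is lost in this last estimate. This completes the proof.
\end{proof}

\subsection{An energy identity}

Let $F(x)=\sum_{\ell\le k}F_\ell x^\ell$ be a real polynomial, and define the gauged nonlinearity
\[
\NN(u)=F(u)-\Pj_0(F'(u))\,u.
\]
Take $\eta\le\frac1{20}$ and $\theta$ such that Lemma \ref{multi} holds for all $2\le\ell\le k$. Fix $0<\eps\le\min(\theta,\eta)/(2k)$.

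Let $u$ and $y$ be real, mean-zero functions on $[0,T]$, with absolutely continuous Fourier coefficients, that satisfy
\begin{equation}\label{sys}
\dt u+\dx^3u=\dx\NN(u)+f,\qquad\dt y+\dx^3y=\dx\NN(y).
\end{equation}
Assume that, for some $A\ge1$ and $b\in L^1(0,T)$,
\begin{equation}\label{hyp}
|\ft u(t,n)|+|\ft y(t,n)|\le A|n|^{-1+\eps},\qquad|\ft f(t,n)|\le b(t)|n|^{3/4}.
\end{equation}
We write
\[
w=u-y,\qquad\|w\|=\|w\|_{H^{-s_*}},\qquad\|f\|_-=\|f\|_{H^{-s_*-7/4}}.
\]
Let $a$ be a real, even, compactly supported weight such that $\varphi(x)=xa(x)$ satisfies \eqref{symbol}. Put $\jb{f,g}_a=\operatorname{Re}\sum a(n)\ft f(n)\overline{\ft g(n)}$.

\begin{proposition}\label{energy}
There is an absolutely continuous function $\CC(t)$ with $|\CC|\le\frac12\|w\|^2$ such that
\[
\Big|\frac d{dt}\big(\jb{w,w}_a+\CC\big)-2\jb{f,w}_a\Big|\le C_A\Big((1+b)\|w\|^2+\|f\|_-\|w\|\Big).
\]
The constant $C_A$ depends on $a$ only through \eqref{symbol}.
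\end{proposition}

\begin{proof}
The Fourier coefficient of $u^\ell-\ell\Pj_0(u^{\ell-1})u$ at $-n_0$ is
\[
\sum_{n_1+\dots+n_\ell=-n_0}(1-\nu_0)\prod_{j=1}^\ell\ft u(n_j).
\]
Let $z_r=y+rw$ for $0\le r\le1$, and let $\Pi=\ft w(n_0)\ft w(n_1)\prod_{j=2}^\ell\ft z_r(n_j)$. We write $\NN(u)-\NN(y)$ as the integral of a derivative in $r$, and symmetrize in $n_0$ and $n_1$. This gives
\begin{equation}\label{dE}
\frac d{dt}\jb{w,w}_a=2\jb{f,w}_a-i\sum_{\ell=2}^k\ell F_\ell\int_0^1\sum_{n_0+\dots+n_\ell=0}m\,\Pi\,dr.
\end{equation}
All these sums converge absolutely, by \eqref{conv} and the compact support of $a$. For $R\ge1$ to be chosen, define
\[
\CC=\sum_{\ell=2}^k\ell F_\ell\int_0^1\sum_{n_*>R,\ |\Xi|>n_*^{7/4}}\frac m\Xi\,\Pi\,dr.
\]
In this sum, $|\Xi|^{-1}=n_*^{-7/4}\Theta$. Also $|\ft z_r(n_j)|\le An_*^\eps|n_j|^{-1}$ and $k\eps\le\theta$. So Lemma \ref{multi} gives $|\CC|\les A^kR^{-7/4}\|w\|^2$. We fix $R=R(A)$ so that $|\CC|\le\frac12\|w\|^2$.

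The derivative $\dt\Pi$ is the sum of $i\Xi\Pi$ and of the terms in which $\dt+\dx^3$ falls on one factor. The term $i\Xi\Pi$ cancels the part of \eqref{dE} with $n_*>R$ and $|\Xi|>n_*^{7/4}$. On the rest of \eqref{dE} we have $\Theta\ges_R1$, so Lemma \ref{multi} bounds it by $C_A\|w\|^2$.

Suppose that $\dt+\dx^3$ falls on $z_r$. By \eqref{conv} and \eqref{hyp}, the resulting coefficient at $n_j$ is
\[
\les(A^k+b)|n_j|^{3/4}\le(A^k+b)\,n_*^{7/4}|n_j|^{-1}.
\]
Lemma \ref{multi} bounds these terms by $C_A(1+b)\|w\|^2$.

Suppose finally that $\dt+\dx^3$ falls on $w$. Since $n_*^{-7/4}\le|n_i|^{-7/4}$, Lemma \ref{multi} gives the bound $C_A\|(\dt+\dx^3)w\|_-\|w\|$. By \eqref{conv} and the Cauchy-Schwarz inequality, using $k\eps<\eta$,
\begin{equation}\label{lip}
\big|\ft{\NN(u)}(n)-\ft{\NN(y)}(n)\big|\les A^k\sum_{n_1}\jb{n-n_1}^{-1+k\eps}|\ft w(n_1)|\les A^k\jb n^{s_*}\|w\|.
\end{equation}
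Since $|n|^{-3/4}\in\ell^2$, we get $\|(\dt+\dx^3)w\|_-\les A^k\|w\|+\|f\|_-$.

These bounds hold for the sums of absolute values, which justifies differentiating $\CC$ term by term.
\end{proof}

The computation in \eqref{lip}, with $n=0$, also gives
\begin{equation}\label{speed}
|\Pj_0F'(u)-\Pj_0F'(y)|\les A^k\|w\|.
\end{equation}

\begin{corollary}\label{stab}
For every $N\ge1$,
\[
\sup_{0\le t\le T}\|w(t)\|\le C(A,T,\|b\|_{L^1})\Big(\|w(0)\|+N^{-1+2\eta}+\int_0^T\big(\|\Pj_{2N}f\|+\|f\|_-\big)dt\Big).
\]
\end{corollary}

\begin{proof}
Take $a(x)=|x|^{-2s_*}\psi(x/N)$, with $\psi$ as in the proof of Proposition \ref{approx}. By \eqref{hyp},
\[
\jb{w,w}_a\le\|w\|^2\le\jb{w,w}_a+CA^2N^{-2+4\eta}.
\]
So $Y=\jb{w,w}_a+\CC+2CA^2N^{-2+4\eta}$ is comparable to $\|w\|^2+A^2N^{-2+4\eta}$. Proposition \ref{energy} gives
\[
Y'\les_A(1+b)Y+(\|\Pj_{2N}f\|+\|f\|_-)Y^{1/2}.
\]
Now apply Gronwall's inequality to $Y^{1/2}$.
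\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For a solution $v$, put $\vartheta(t)=\int_0^t\Pj_0F'(v)\,dt'$. Then $y=\tau_{-\vartheta}v$ solves the second equation in \eqref{sys}, and $|\ft y|=|\ft v|$. Apply Corollary \ref{stab}, with $f=0$, to two such functions with the same initial datum, and let $N\to\infty$. The two gauged functions coincide. Since $\Pj_0F'(v)=\Pj_0F'(y)$, so do the two shifts $\vartheta$, and hence the two solutions.
\end{proof}

By Lemma \ref{apriori}, a Gibbs solution with $\dl=0$ belongs almost surely to the class of Theorem \ref{T4}, with $F=H_k(\,\cdot\,;\frac\pi6)$. Together with Lemma \ref{flow} and Subsection \ref{S32}, this completes the proof of Theorem \ref{T1}.

\section{Gibbs dynamics in the shallow-water regime}\label{S5}

We now prove Theorem \ref{T3}. Let $F=H_k(\,\cdot\,;\frac\pi6)$. Take $\eta$ and $\eps$ as in Section \ref{S4}, with $\eta<\min(s,\frac12-s)$. Set
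\[
N=\dl^{-2/5},\qquad M=\dl^{-3/5}=N^{3/2},\qquad V=\Pj_Mv_\dl.
\]

\subsection{The truncated solution as a forced gKdV solution}

We have $\dt V+\dx^3V=\dx F(V)+f_1+f_2$, where
\[
\ft f_1(n)=-ip(n)\ft V(n),\qquad p(n)=n\big(n^2-L_\dl(n)\big),\qquad f_2=\dx\big(\Pj_M\W(v_\dl^k)-F(V)\big).
\]
Define
\[
\vartheta_\dl(t)=\int_0^t\Pj_0F'(V)\,dt',\qquad\vartheta(t)=\int_0^t\Pj_0F'(v)\,dt',\qquad u=\tau_{-\vartheta_\dl}V,\qquad y=\tau_{-\vartheta}v.
\]
Then \eqref{sys} holds with $f=\tau_{-\vartheta_\dl}(f_1+f_2)$. By \eqref{Lexp}, we have $L_\dl(n)\sim n^2$ and $p(n)\sim\dl^2n^5$ for $0<n\le M$. So Lemma \ref{apriori} gives the first bound in \eqref{hyp}, with $A=\OP(1)$.

\begin{lemma}\label{error}
The second bound in \eqref{hyp} holds with $\|b\|_{L^1}=\OP(1)$. Moreover,
\[
\int_0^T\big(\|f\|_-+\|\Pj_{N^{11/10}}f_2\|\big)dt=\OP(N^{-1}),\qquad\sup_{0\le t\le T}\|\Pj_{2N}f_1\|=\OP(N^{-1+2\eta}).
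\]
\end{lemma}

\begin{proof}
We have $|\ft f_1(n)|\les A\dl^2|n|^{4+\eps}\ind_{|n|\le M}$. This is $\les A|n|^{2/3+\eps}$, and it also gives
\[
\|\Pj_{2N}f_1\|\les AN^{-1+\eta+\eps},\qquad\|f_1\|_-\les A\dl^2M^{9/4+\eta+\eps}\les AN^{-1}.
\]
By \eqref{conv}, $|n\ft{F(V)}(n)|\les A^k|n|^{k\eps}$. By \eqref{Wn} with $p>12$, the variable $\sup_n|n|^{1/4}|\ft{\W(v_\dl^k)}(t,n)|$ has bounded expectation. This proves the claim about $b$.

Next, let $0<|n|\le N^{11/10}$, so that $|n|\le M/2$ for small $\dl$. We split
\[
\W(v_\dl^k)-F(V)=\big[\W(v_\dl^k)-H_k(V;\sigma_{\dl,M})\big]+\big[H_k(V;\sigma_{\dl,M})-H_k(V;\tfrac\pi6)\big].
\]
The $n$th coefficient of the first bracket is a sum of Wick products with $\max|n_j|>M$. Order the frequencies so that $|n_1|\ge|n_2|\ge\cdots$. Then $|n_2|\ge|n_1|/(2k)$, and \eqref{Lexp} gives $\kappa(n_1)\kappa(n_2)\les M^{-2}n_1^{-2}$. By \eqref{chaos}, this coefficient has second moment under $\mu_\dl$ at most a constant times
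\[
M^{-2}\sum_{|n_1|>M}n_1^{-2}\log^{k-2}|n_1|\les M^{-3}\log^kM.
\]

By \eqref{Lexp}, $|\sigma_{\dl,M}-\frac\pi6|\les\dl^2M+M^{-1}\les M^{-1}$. The generating function of the Hermite polynomials then shows that the second bracket is a linear combination of the $H_j(V;\sigma_{\dl,M})$, $j\le k-2$, with coefficients $O(M^{-1})$. Since $\kappa(n_i)\les n_i^{-2}$ for $|n_i|\le M$, \eqref{chaos} bounds the $n$th coefficient of each of these by $O(|n|^{-1})$ in $L^p(\mu_\dl)$.

Using \eqref{transfer}, we conclude that
\[
\|\ft f_2(t,n)\|_{L^2(\Omega)}\les|n|M^{-3/2}\log^kM+M^{-1}\les N^{-11/10}.
\]
Summing over $|n|\le N^{11/10}$ costs at most a factor $N^{11\eta/10}$ in the norm $\|\cdot\|$. The frequencies $|n|>N^{11/10}$ contribute $\les b\,N^{-\frac{11}{10}(1-\eta)}$ to $\|f\|_-$. Since $\eta\le\frac1{20}$, the lemma follows.
\end{proof}

\subsection{Convergence and the upper bound}

Put
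\[
\Delta=\min\big(1,\ \|v_\dl(0)-v(0)\|_{H^{-1/2}}+N^{-1}\big),\qquad J=\Delta^{-1}\le N.
\]
Splitting at frequency $J$ and using \eqref{hyp}, we get $\|w(0)\|\les A\Delta^{1-2\eta}$ for $w=u-y$. Corollary \ref{stab}, Lemma \ref{error}, and \eqref{speed} then give
\begin{equation}\label{gauged}
\sup_{0\le t\le T}\big(\|w(t)\|+|\vartheta_\dl'(t)-\vartheta'(t)|\big)\le\OP(1)\,\Delta^{1-2\eta}.
\end{equation}

We now undo the gauge. Since $\Pj_J(v_\dl-v)=\Pj_J\tau_{\vartheta_\dl}w+\Pj_J(\tau_{\vartheta_\dl}-\tau_\vartheta)y$,
\[
\|\Pj_J(v_\dl-v)\|_{H^{-s}}\les J^{s_*-s}\|w\|+AJ^{1/2-s+\eps}|\vartheta_\dl-\vartheta|.
\]
By Lemma \ref{apriori} and \eqref{Lexp}, the frequencies above $J$ contribute
\[
\OP(1)\big(J^{-1/2-s+\eps}+\dl^{1/2}J^{-s+\eps}\big),
\]
and $\dl\le J^{-1}$. Therefore
\begin{equation}\label{upper}
\|v_\dl-v\|_{C_TH^{-s}}\le\OP(1)\,\Delta^{\frac12+s-3\eta}.
\end{equation}

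Under the hypothesis of (i), Lemma \ref{apriori} shows that $\Delta\to0$ in probability, and (i) follows. Under the hypothesis of (ii), $\Delta=\OP(\dl^{2/5})$. Since $\eta$ is arbitrarily small, \eqref{upper} is the upper bound in (ii).

\subsection{The lower bound}

Assume the hypothesis of (ii). Fix $0<\gamma<\frac1{20}$, and take $\eta<\gamma/4$. Set
\[
N_1=N^{1+\gamma},\qquad t_0=N^{-2\gamma}.
\]
We apply the energy identity to $u$ and a \emph{translate} of $y$. The translation makes the difference of the two dispersion relations appear with a definite sign.

The function $\wt y=\tau_{1/N_1}y$ also solves the second equation in \eqref{sys}. By \eqref{hyp}, $\|\wt y-y\|\les AN_1^{-1+2\eta}$. So by \eqref{gauged}, $\wt w=u-\wt y$ satisfies
\[
\sup_{0\le t\le T}\|\wt w(t)\|=\OP(N^{-1+2\eta}).
\]
Fix $\chi\in C_c^\infty((\frac12,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,\frac32]$. Take $a(x)=N_1^{-2s_*}\chi(|x|/N_1)$. We integrate the estimate of Proposition \ref{energy} over $[0,t_0]$, and use Lemma \ref{error} to discard $f_2$. This yields
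\begin{equation}\label{I}
\int_0^{t_0}I(t)\,dt=\OP(N^{-2+4\eta}),\qquad I=\jb{\tau_{-\vartheta_\dl}f_1,\wt w}_a.
\end{equation}

Since $-ip(n)|\ft u(n)|^2$ is purely imaginary,
\[
I=\operatorname{Re}\sum_na(n)\,ip(n)e^{-in\xi}\,\ft v_\dl(n)\overline{\ft v(n)},\qquad\xi=N_1^{-1}+\vartheta_\dl-\vartheta.
\]
By \eqref{gauged}, we have $N_1\sup_{t\le t_0}|\vartheta_\dl-\vartheta|=\OP(N^{-\gamma+2\eta})$, which tends to $0$. Hence, with probability tending to $1$,
\[
p(n)\sin(n\xi)\sim|p(n)|\sim\dl^2N_1^5=N^{5\gamma}
\]
for all $t\le t_0$ and all $n$ in the support of $a$. Writing $v_\dl=v+(v_\dl-v)$, we obtain
\[
I(t)\ge N_1^{-2s_*}N^{5\gamma}\Big(c\,q_1(t)-CN_1^s\|v_\dl-v\|_{C_TH^{-s}}\,q_2(t)^{1/2}\Big),
\]
where
\[
q_1=\sum_{N_1\le|n|\le3N_1/2}|\ft v(n)|^2,\qquad q_2=\sum_{N_1/2\le|n|\le2N_1}|\ft v(n)|^2.
\]

By \eqref{LLN}, the averages of $N_1q_1$ and $N_1q_2$ over $[0,t_0]$ converge in probability to positive constants. Also,
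\[
t_0N^{5\gamma}N_1^{-2s_*-1}\ge N^{-2+\gamma}.
\]
Comparing with \eqref{I}, we find constants $c',C'>0$ such that, with probability tending to $1$,
\[
c'-C'N_1^{\frac12+s}\|v_\dl-v\|_{C_TH^{-s}}\le\OP(N^{4\eta-\gamma}).
\]
The right side tends to $0$ in probability. Therefore, with probability tending to $1$,
\[
\|v_\dl-v\|_{C_TH^{-s}}\ges N_1^{-\frac12-s}=\dl^{(1+\gamma)\frac{1+2s}5}.
\]
Since $\gamma$ is arbitrarily small, this completes the proof of Theorem \ref{T3}.\qed

\end{document}
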